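\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{qst}{Question}
\DeclareMathOperator{\PLA}{PLA}
\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}

\begin{document}
\title{Sharp thresholds for perturbations of PLA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozma and Olevskii asked whether every continuous function on the circle is the sum of an almost everywhere convergent power series and an absolutely convergent Fourier series. The answer is no. We show that the H\"older class $C^\alpha$ admits such decompositions exactly when $\alpha\ge\frac12$, and find the threshold for $\ell^p$ coefficients as well. We also prove their conjecture on lacunary perturbations, in a stronger form: Privalov's uniqueness theorem survives the addition of any Hadamard lacunary set of negative frequencies.
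\end{abstract}
\maketitle

\section{Introduction}

\subsection{Perturbations with small coefficients}

A function $g$ on the circle $\T$ belongs to PLA if
\[
g(z)=\sum_{n\ge0}c(n)z^n,\qquad z=e^{it},
\]
with convergence almost everywhere. The numbers $c(n)$ are determined by $g$, but they may differ from its Fourier coefficients, even for smooth $g$ \cite{KO06}. Kozma and Olevskii \cite{KO07} proved that $\PLA+C(\T)$ is the space $L^0$ of all measurable functions. In \cite{KO12} they showed that the second summand cannot be given any smoothness: if $0<\omega(n)\nearrow\infty$ and
\[
\mathcal H_\omega=\Big\{h:\sum|\widehat h(n)|^2\omega(|n|)^2<\infty\Big\},
\]
then $\PLA+\mathcal H_\omega$ does not contain the Wiener algebra $A$. They asked whether $\PLA+A$ contains $C(\T)$. The new difficulty is that a function in $A$ may have its large coefficients arbitrarily far out.

Let $A_p$ be the space of functions with Fourier coefficients in $\ell^p$, so that $A=A_1$. Our first result answers the question, and does so for each H\"older class $C^\alpha$.

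\begin{thm}\label{t:holder}
Let $1\le p<2$ and $0<\alpha\le1$. Then
\[
C^\alpha\subset\PLA+A_p\quad\Longleftrightarrow\quad\alpha\ge\frac1p-\frac12 .
\]
\end{thm}

By the theorems of Bernstein and Sz\'asz, $C^\alpha\subset A_p$ when $\alpha>\frac1p-\frac12$, and this fails at the endpoint \cite[\S VI.3]{Z}. So in the H\"older scale PLA gains the endpoint and nothing more.

The negative half of the theorem is local, and uses little about $A_p$. Let $\mathcal M$ be the set of measurable functions on $\T$ which agree, on some set of positive measure, with the finite nontangential limits of a function meromorphic in the unit disk. Abel's theorem gives $\PLA\subset\mathcal M$. For a sequence $0<\rho(n)\searrow0$, let $\mathcal S_\rho$ consist of those $h\in L^2$ whose $L^2$ distance from the trigonometric polynomials with at most $n$ terms is $O(\rho(n))$. The frequencies of these terms are unrestricted.

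\begin{thm}\label{t:neg}
\begin{enumerate}
\item[(i)] For every $\rho$, the set $\mathcal M+\mathcal S_\rho$ does not contain $C(\T)$.
\item[(ii)] If $1\le p<2$ and $0<\alpha<\frac1p-\frac12$, then $\mathcal M+A_p$ does not contain $C^\alpha$.
\item[(iii)] For every $\omega$, the set $\mathcal M+\mathcal H_\omega$ does not contain $A$.
\end{enumerate}
\end{thm}

Part (iii) contains theorem 1 of \cite{KO12}. Part (i) with $\rho(n)=1/\log(n+2)$ gives one continuous function lying outside $\PLA+A_p$ for all $p<2$, whereas $\PLA+A_2=L^0$. When the meromorphic function is zero, we recover the continuous functions of Katznelson \cite{K75} and Olevskii (see \cite{O85}) which agree on no set of positive measure with a function from $A$, respectively from $A_p$.

Theorem \ref{t:neg} is proved in \S\ref{s:neg}, and the endpoint case of theorem \ref{t:holder} in \S\ref{s:end}.

\subsection{Menshov and Privalov spectra}

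A set $\Lambda\subset\mathbb Z$ is a \emph{Menshov spectrum} if every measurable function is the almost everywhere sum of a trigonometric series with frequencies in $\Lambda$. It is a \emph{Privalov spectrum} if only the trivial series with frequencies in $\Lambda$ can converge to zero on a set of positive measure. The two properties exclude each other. Write $\mathbb Z^+=\{0,1,\dots\}$, and let $Q=\{q_k\}$ be an increasing sequence of positive integers.

It was proved in \cite{KO12} that $\mathbb Z^+\cup(-Q)$ is not a Menshov spectrum if $q_{k+1}/q_k\to\infty$, and that one non-representable function serves all $Q$ for which this ratio grows at a prescribed rate. The authors conjectured that the first statement, and possibly the second, holds under Hadamard's condition
\begin{equation}\label{e:had}
q_{k+1}/q_k\ge\lambda>1 .
\end{equation}
They also asked how sparse $Q$ must be to give a Privalov spectrum. They noted that $Q=\{2^k\}$ and very rapidly growing sequences do, and mentioned unpublished work of Nazarov on this problem.

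\begin{thm}\label{t:priv}
If $Q$ satisfies \eqref{e:had}, then $\mathbb Z^+\cup(-Q)$ is a Privalov spectrum. Moreover, no series with this spectrum converges to $1/(2e^{it}-1)$ on a set of positive measure.
\end{thm}

Thus both parts of the conjecture hold, with one rational function serving every lacunary $Q$. The gap condition is optimal: for any $\eps_k\to0$ there is a Menshov spectrum $\{\pm q_k\}$ with $q_{k+1}/q_k>1+\eps_k$ \cite{KO01}. Theorem \ref{t:priv} is a consequence of the following statement about continuation.

\begin{thm}\label{t:cont}
Let $Q$ satisfy \eqref{e:had} and let $h=\sum a_kz^{-q_k}\in L^2$. Suppose that a function $G$, meromorphic in the unit disk, has nontangential limits equal to $h$ on a set of positive measure. Then only finitely many $a_k$ are non-zero, and $G=h$.
\end{thm}

When $G$ has bounded characteristic and the equality holds almost everywhere, this is a theorem of Douglas, Shapiro and Shields \cite{DSS}. Aleksandrov \cite{A96} extended their theorem to $\Lambda(1)$ spectra and to continuation into an annulus, still with bounded characteristic and across the whole circle. For random series, continuation across an arc was ruled out in \cite{AP}. In theorem \ref{t:cont} the set is arbitrary and nothing is assumed about the growth of $G$. Theorems \ref{t:priv} and \ref{t:cont} are proved in \S\ref{s:lac}.

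\section{Lemmas}

The two lemmas of this section are standard, and are shared by \S\ref{s:neg} and \S\ref{s:lac}. The first is Privalov's construction, used in a similar way in \cite{KO06,KO12}. Lebesgue measure on $\T$ is normalized and denoted by $|\cdot|$. We write $B_t$ for planar Brownian motion and $T$ for its exit time from the unit disk; see \cite{B95} for background.

\begin{lem}\label{l:dom}
Let $G$ be meromorphic in the disk, with finite nontangential limits $g$ on a set of positive measure. This set has a closed subset $E$, $0<|E|<1$, such that for all $r<1$ close enough to $1$ the open set
\[
D=\{z:\ r<|z|<1,\ \dist(z/|z|,E)<1-|z|\}
\]
has the following properties.
\begin{enumerate}
\item[(a)] $G$ is holomorphic in $D$ and extends continuously to $\overline D$, with $G=g$ on $E=\overline D\cap\T$.
\item[(b)] For $z\in D$ let $\Omega(z)$ be the probability that Brownian motion from $z$ first leaves $D$ at a point outside $E$. Put $\Omega=1$ off $D$. Then $\Omega(z)\le Cv(z)$ for $r<|z|<1$, where $v$ is the Poisson integral of the indicator of $\T\setminus E$.
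\end{enumerate}
\end{lem}

\begin{proof}
By the theorems of Egorov and Luzin, choose $E$ so that $g$ is continuous on $E$ and the convergence $G(z)\to g(\zeta)$ in the angles $|z-\zeta|\le2(1-|z|)$ is uniform over $\zeta\in E$. These angles cover $\overline D$, which gives (a).

If $r<|z|<1$ and $z\notin D$, then the arc $|\zeta-z/|z||<1-|z|$ misses $E$, so $v(z)\ge c>0$. Such a bound holds also on $|z|=r$, since $|E|<1$. Now (b) follows by stopping the non-negative martingale $v(B_t)$ on leaving $D$.
\end{proof}

\begin{lem}\label{l:sub}
Let $D_1,\dots,D_n$ be open subsets of the disk containing $z_0$, and let $\Phi_j$ be holomorphic in $D_j$ and continuous on $\overline{D_j}$. Let $B_0=z_0$, and let $\tau_j$ be the exit time of $B$ from $D_j$. Then for every polynomial $P$ on $\mathbb C^n$,
\[
\log|P(\Phi_1(z_0),\dots,\Phi_n(z_0))|\le\E\log|P(\Phi_1(B_{\tau_1}),\dots,\Phi_n(B_{\tau_n}))|.
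\]
\end{lem}

\begin{proof}
Let $Y_t=P(\Phi_1(B_{t\wedge\tau_1}),\dots,\Phi_n(B_{t\wedge\tau_n}))$. All the functions involved are holomorphic and $dB\,dB=0$, so It\^o's formula gives $dY=H\,dB$ for some adapted process $H$. Since $\log(|y|^2+s)$ is subharmonic for $s>0$, the process $\log(|Y_t|^2+s)$ is a bounded submartingale. Let $t\to\infty$ and then $s\to0$.
\end{proof}

\section{Proof of theorem \ref{t:neg}}\label{s:neg}

The lacunary part of \cite{KO12} compares a function with one translate of itself. Here we use $n$ translates at once. The values of a sparse polynomial at $n$ equally spaced points form a vector in one of relatively few subspaces of small dimension. We separate a point from all these subspaces by an auxiliary polynomial, found by the dimension count familiar from transcendence theory. On $\mathbb C^n$ we use the norm $\|x\|^2=\frac1n\sum|x_j|^2$.

\begin{lem}\label{l:poly}
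Let $0<\kappa<1$, $\eta=\kappa/30$ and $n\ge2$. Let $\mathcal V$ be a family of at most $e^{\eta n}$ subspaces of $\mathbb C^n$, each of dimension at most $\eta n$. Then there are a homogeneous polynomial $P$ of degree $n$ and a unit vector $\xi$ with $|P(\xi)|=1$, such that for all $x\in\mathbb C^n$ and $V\in\mathcal V$,
\begin{equation}\label{e:P}
|P(x)|^{1/n}\le\|x\|,\qquad|P(x)|^{1/n}\le2\|x\|^\kappa\dist(x,V)^{1-\kappa}.
\end{equation}
\end{lem}

\begin{proof}
Let $m_d=\binom{n+d-1}d$ be the number of monomials of degree $d$. For $d\le n$ we have $m_{d-1}/m_d=d/(n+d-1)\le\frac23$.

Given $V\in\mathcal V$, write $x=x'+x''$ with $x'\in V$ and $x''\perp V$, and choose coordinates accordingly. We require that $P$ contain no monomial whose degree in $x'$ exceeds $\kappa n$. Such a monomial is the product of a monomial in $x'$ of degree $i=\lceil\kappa n\rceil$ and a monomial of degree $n-i$. The number of choices for the first factor is the coefficient of $t^i$ in $(1-t)^{-\dim V}$. Taking $t=\frac34$ bounds it by $4^{\eta n}(4/3)^i$. For the second factor there are at most $(2/3)^im_n$ choices. So the whole family imposes at most
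\[
(4e)^{\eta n}(8/9)^{\kappa n}m_n<m_n
\]
linear conditions, and some $P\ne0$ satisfies them all.

Normalize $P$ so that the maximum of $|P|$ on the unit sphere is $1$, and let $\xi$ be a point where it is attained. This gives the first inequality. The function $t\mapsto P(x'+tx'')$ vanishes at $0$ to order at least $(1-\kappa)n$. If $x''\ne0$, it is bounded by $(2\|x\|)^n$ on the circle $|t|=\|x\|/\|x''\|\ge1$, and Schwarz's lemma at $t=1$ gives the second inequality. If $x''=0$, then $P(x)=0$.
\end{proof}

All three parts of the theorem come from one construction. Fix $0<\kappa<\frac13$, a sequence $0<\rho(M)\searrow0$, and integers $\nu(M)\ge0$. Let $\mathcal S$ be the class of functions $h$ which for every $M$ can be written as
\begin{equation}\label{e:split}
h=h_0+h_1+h_2,\qquad\|h_0\|_2\le C,\qquad\|h_2\|_2\le C\rho(M),
\end{equation}
where $h_0$ is a trigonometric polynomial of degree at most $\nu(M)$, $h_1$ is a trigonometric polynomial with at most $M$ terms, and $C=C(h)$. We construct a continuous $f\notin\mathcal M+\mathcal S$.

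\step1 We first define a single block. Let $\eta=\kappa/30$. Fix $0<\gamma\le\eta/2$ so small that every set of $n$ elements has at most $e^{\eta n/2}$ subsets of size at most $\gamma n$. Given an arc $I$ and a large integer $N$, put
\[
M=\lfloor N/\log^2N\rfloor,\quad\delta=\rho(M)<1,\quad b=\delta^{1-3\kappa},\quad\nu=\nu(M),\quad R=1-\tfrac1N .
\]
Let $J$ be the set of $N$th roots of unity in $I$, and $n=\#J\sim N|I|$. We identify $\mathbb C^n$ with the functions on $J$.

Let $\mathcal V$ be the family of subspaces spanned by $2M$ functions of the form $\zeta\mapsto\zeta^m$, $m\in\mathbb Z$, together with at most $\gamma n$ coordinate vectors. Only the residue of $m$ modulo $N$ matters, so $\#\mathcal V\le N^{2M}e^{\eta n/2}$. The dimensions are at most $2M+\gamma n$. For large $N$, lemma \ref{l:poly} therefore applies and gives $P$ and $\xi$. The set
\[
J_0=\{\zeta\in J:|\xi_\zeta|^2>2/\gamma\}
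\]
has at most $\gamma n/2$ elements.

We interpolate $\xi$ on $J\setminus J_0$ by Fej\'er kernels. The polynomial
\[
K(z)=N^{-2}\sum_{|m|<N}(N-|m|)z^{N+m}
\]
equals $1$ at $z=1$ and vanishes at the other $N$th roots of unity. Also $\sum_{\zeta^N=1}|K(z\bar\zeta)|=1$ on $\T$. Put
\[
\Xi(z)=\sum_{\zeta\in J\setminus J_0}\xi_\zeta K(z\bar\zeta/R).
\]
Then $\deg\Xi<2N$, and $\Xi(R\zeta)=\xi_\zeta$ for $\zeta\in J\setminus J_0$. In the closed unit disk, $|\Xi|\le R^{-2N}\sqrt{2/\gamma}\le16\sqrt{2/\gamma}$. The block is
\[
F(z)=bz^{-L}\Xi(z),\qquad L=\nu+N\Big\lceil\log\frac{2\nu+1}\delta\Big\rceil .
\]
The choice of $L$ ensures that
\begin{equation}\label{e:L}
(2\nu+1)R^{L-\nu}\le\delta .
\end{equation}

\step2 List the dyadic arcs in a sequence $I_k$, each appearing infinitely often. Let $F_k$ be the block built from $I_k$ and $N_k$, and give its parameters the index $k$. Choose $N_k\ge2^k$ increasing so quickly that $\sum_{l<k}2N_l\le M_k$ and $\sum_{l>k}b_l\le\delta_k$. Define
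\[
f=\sum_kF_k .
\]
The series converges uniformly.

\step3 Suppose that $f-h\in\mathcal M$ for some $h\in\mathcal S$. Let $G,E,D,\Omega,v$ be given by lemma \ref{l:dom}, so that $G=f-h$ on $E$.

By Harnack's inequality, $v(R\zeta)$ is at most a constant times the mean of $v(Rw)$ over the arc $|w-\zeta|<1/N$. For distinct $\zeta\in J$ these arcs are disjoint. Further, $v(R\,\cdot)$ tends in $L^1$ to the indicator of $\T\setminus E$. Hence
\[
\limsup_{N\to\infty}\frac1n\sum_{\zeta\in J}\Omega(R\zeta)\le C\frac{|I\setminus E|}{|I|},
\]
with $C$ independent of $I$. By Lebesgue's density theorem there is a dyadic arc $I$ such that, for all large $N$,
\begin{equation}\label{e:arc}
\sum_{\zeta\in J}\Omega(R\zeta)\le\kappa\gamma n/2 .
\end{equation}

Fix this arc, take a large $k$ with $I_k=I$, and drop the index $k$ from the parameters. From now on constants may depend on everything except $k$. Split $h$ as in \eqref{e:split}, and put
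\[
\Phi(z)=b\,\Xi(z)-z^L\big(G(z)+h_0(z)\big).
\]
This function is holomorphic in $D$ and continuous on $\overline D$. On $E$ it equals $U+W$, where
\[
U=z^L\Big(h_1-\sum_{l<k}F_l\Big),\qquad W=z^L\Big(h_2-\sum_{l>k}F_l\Big).
\]
Here $U$ has at most $2M$ terms and $\|W\|_2\le C\delta$.

\step4 Start $B$ at the point $R$. Call $\zeta\in J$ \emph{active} if $\zeta\notin J_0$ and $R\zeta\in D$. For active $\zeta$ let $\tau_\zeta$ be the exit time of $\zeta B$ from $D$, and set
\[
X_\zeta=b\xi_\zeta+\Phi(\zeta B_{\tau_\zeta})-\Phi(R\zeta).
\]
For the other $\zeta$ set $X_\zeta=b\xi_\zeta$. Since $|P(b\xi)|=b^n$, lemma \ref{l:sub} gives
\begin{equation}\label{e:low}
\log b\le\E\log|P(X)|^{1/n}.
\end{equation}

To estimate the right side, note first that for active $\zeta$, by \eqref{e:L},
\begin{equation}\label{e:centre}
|b\xi_\zeta-\Phi(R\zeta)|=R^L|G(R\zeta)+h_0(R\zeta)|\le C\delta .
\end{equation}
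Next, the average of the Poisson kernels of the $N$ points $R\zeta$, $\zeta^N=1$, is at most $(1+R^N)/(1-R^N)\le3$. Therefore
\begin{equation}\label{e:poisson}
\frac1n\sum_{\zeta\in J}\E|u(\zeta B_T)|^2\le C\|u\|_2^2\qquad(u\in L^2).
\end{equation}
Take $u=z^Lh_0$, which is an analytic polynomial. For active $\zeta$ we have $|X_\zeta|\le C+|u(\zeta B_{\tau_\zeta})|$, and $|u(\zeta B_t)|^2$ is a submartingale. The other coordinates contribute at most $b^2$ to $\|X\|^2$. So \eqref{e:poisson} yields
\begin{equation}\label{e:X}
\E\|X\|^2\le C .
\end{equation}

\step5 Call $\zeta$ \emph{good} if it is active and $\zeta B_{\tau_\zeta}\in E$. In that case $\tau_\zeta=T$. Let $\mathcal G$ be the event that at most $\gamma n$ points of $J$ are not good. By \eqref{e:arc}, Markov's inequality and the bound on $\#J_0$, its probability is at least $1-\kappa$.

For good $\zeta$, \eqref{e:centre} gives
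\[
|X_\zeta-U(\zeta B_T)|\le|W(\zeta B_T)|+C\delta .
\]
As a function of $\zeta$, $U(\zeta B_T)$ is a combination of $2M$ powers $\zeta^m$. So on $\mathcal G$ there is some $V\in\mathcal V$ with
\[
\dist(X,V)\le Z:=\big\|(W(\zeta B_T))_{\zeta\in J}\big\|+C\delta .
\]
By \eqref{e:poisson}, $\E Z^2\le C\delta^2$. Use the second inequality of \eqref{e:P} on $\mathcal G$ and the first off $\mathcal G$:
\[
\log|P(X)|^{1/n}\le\log2+\log^+\|X\|+\log^+(Z/\delta)+(1-\kappa)\mathbf 1_{\mathcal G}\log\delta .
\]
Taking expectations, and using \eqref{e:low} and \eqref{e:X}, we get
\[
(1-3\kappa)\log\delta\le C+(1-\kappa)^2\log\delta .
\]
Thus $\kappa\log(1/\delta)\le C$, which is false for large $k$. Hence $f\notin\mathcal M+\mathcal S$.

\step6 It remains to choose the parameters. For (i) take $\nu=0$ and $h_0=0$.

For (ii) put $\beta=\frac1p-\frac12$. The $m$th largest Fourier coefficient of $h\in A_p$ is $O(m^{-1/p})$. So $A_p\subset\mathcal S$ with $\rho(M)=M^{-\beta}$ and $\nu=0$. Choose $\kappa$ with $(1-3\kappa)\beta>\alpha$. The block $F_k$ is $O(b_k)$ in modulus and has degree $O(N_k\log N_k)$. By Bernstein's inequality its $C^\alpha$ norm is $O(b_k(N_k\log N_k)^\alpha)=O(N_k^{-c})$ with $c>0$. Hence $f\in C^\alpha$.

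For (iii) take $\rho(M)=1/M$ and $\kappa=\frac1{10}$, and choose $\nu(M)$ with $\omega(\nu(M))\ge M$. Then $\mathcal H_\omega\subset\mathcal S$, with $h_0$ a partial sum of the Fourier series and $h_1=0$. Since $\|F_k\|_A\le\sqrt{2N_k}\,\|F_k\|_2=O(N_k^{-1/10})$, we have $f\in A$.\qed

\section{Proof of theorem \ref{t:holder}}\label{s:end}

By theorem \ref{t:neg}(ii), it remains to show that $C^\beta\subset\PLA+A_p$ for $\beta=\frac1p-\frac12$.

For $g\in\PLA$ let $g^*$ be the pointwise supremum of the moduli of the partial sums of its expansion. We need two simple facts. First, suppose that the lowest frequency of $g_j\in\PLA$ tends to infinity, and that $\sum g_j^*<\infty$ almost everywhere. Then $\sum g_j\in\PLA$, by dominated convergence.

The second is a device common in Menshov-type constructions, see \cite{KO01,KO07}. Let $\Phi=\sum_{n\ge1}d(n)z^n\in\PLA$, and let $\chi$ be a trigonometric polynomial of degree less than $L/2$. Then $g=\chi(z)\Phi(z^L)$ is in PLA, its frequencies exceed $L/2$, and
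\begin{equation}\label{e:prod}
g^*(z)\le|\chi(z)|\,\Phi^*(z^L)+\chi^\sharp\sup_n|d(n)|,\qquad
\chi^\sharp:=\sup_k\Big\|\sum_{m\le k}\widehat\chi(m)z^m\Big\|_\infty .
\end{equation}
Indeed, the spectra of the polynomials $d(n)z^{nL}\chi$ lie in consecutive disjoint intervals, and $d(n)\to0$. Note that $\chi^\sharp\le\|\chi\|_A$ and $\chi^\sharp\le C\|\chi\|_\infty\log(2+\deg\chi)$.

\begin{lem}\label{l:local}
Let $\chi\in A$ vanish outside a set $S$, and let $\eps>0$. Then there is $g\in\PLA$, with arbitrarily large lowest frequency, such that
\[
\|\chi-g\|_A<\eps,\qquad|\{g^*>\eps\}|<|S|+\eps .
\]
\end{lem}

\begin{proof}
By \cite[theorem 1]{KO06} there is a non-trivial series $\sum c(n)z^n$ which converges to zero almost everywhere and has $c(n)=O(n^{-2})$ for $n<0$. Both its halves converge almost everywhere. So we may multiply it by a monomial and assume that $c(0)=-1$.

Averaging over rotations by the $m$th roots of unity leaves only the frequencies divisible by $m$. Given $0<\eps'<1$ and taking $m$ large, we obtain
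\[
\Phi=\sum_{n\ge1}d(n)z^n=1+\varphi\quad\text{a.e.},\qquad\sup|d(n)|<\eps',\qquad\|\varphi\|_A<\eps'.
\]
Choose $K\ge1$ with $|\{\Phi^*>K\}|<\eps$, and then a trigonometric polynomial $\chi_1$ with $\|\chi-\chi_1\|_A<\eps'/K$. Let $g=\chi_1(z)\Phi(z^L)$ with $L$ large. Then $\chi-g=\chi-\chi_1-\chi_1\varphi(z^L)$ has norm at most $\eps'(\|\chi\|_A+2)$ in $A$. By \eqref{e:prod}, the same number bounds $g^*$ outside $S\cup\{\Phi^*(z^L)>K\}$. Take $\eps'$ small.
\end{proof}

\step1 Let $f\in C^\beta$ and $N_j=2^{2^j}$. Let $f_j$ be the difference between the de la Vall\'ee Poussin means of $f$ of orders $N_{j+1}$ and $N_j$. Then $\deg f_j<2N_{j+1}$, and for any $j_0$ the function $f-\sum_{j\ge j_0}f_j$ is a trigonometric polynomial. We have
\begin{equation}\label{e:fj}
\|f_j\|_\infty\le CN_j^{-\beta},\qquad f_j^\sharp\le C2^jN_j^{-\beta},\qquad\|f_j\|_{A_p}\le C2^j .
\end{equation}
The first estimate is Jackson's, and the second follows from it. For the third, the coefficients of $f$ in the range $2^k\le|n|<2^{k+1}$ have $\ell^2$ norm $O(2^{-k\beta})$, and hence $\ell^p$ norm $O(1)$. The spectrum of $f_j$ meets $O(2^j)$ such ranges.

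\step2 For $j\ge j_0$, with $j_0$ a large constant, put $r=1-j^{-4}$ and
\[
\Theta_j(z)=\exp\frac{8jrz}{1-rz}.
\]
Then $\Theta_j(0)=1$ and $\|\Theta_j\|_A\le e^{8j^5}$. The arc $S_j=\{z\in\T:|1-rz|<2j^{-2}\}$ has length comparable to $j^{-2}$. On $\T\setminus S_j$,
\[
\operatorname{Re}\frac{2rz}{1-rz}=\frac{1-r^2}{|1-rz|^2}-1\le-\frac12,
\]
so there $|\Theta_j|\le e^{-2j}$ and $|\Theta_j'|\le2j^5e^{-2j}$.

Let $u_j$ be the continuous function which equals $\Theta_j$ off $S_j$ and is linear in $t$ on $S_j$. Then
\[
\|u_j\|_A\le C(\|u_j\|_\infty+\|u_j'\|_\infty)\le Cj^5e^{-2j}.
\]
The function $v_j=\Theta_j-u_j$ belongs to $A$ and vanishes off $S_j$.

\step3 With $L=4N_{j+1}$, write
\[
f_j=g_j+h_j+\chi_j,\qquad g_j=f_j\cdot(1-\Theta_j(z^L)),\quad h_j=f_ju_j(z^L),\quad\chi_j=f_jv_j(z^L).
\]
By \eqref{e:prod} and \eqref{e:fj}, $g_j\in\PLA$ and $g_j^*\le C2^je^{8j^5}N_j^{-\beta}$, which is summable. The norms $\|h_j\|_{A_p}\le\|f_j\|_{A_p}\|u_j\|_A$ are summable too.

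Finally, $\chi_j\in A$ vanishes off a set of measure $O(j^{-2})$. Lemma \ref{l:local} with $\eps=j^{-2}$ gives $\tilde g_j\in\PLA$ with frequencies above $j$ and $\|\chi_j-\tilde g_j\|_A<j^{-2}$. By the Borel--Cantelli lemma, $\sum\tilde g_j^*<\infty$ almost everywhere. Consequently
\[
\sum_{j\ge j_0}f_j=\sum_{j\ge j_0}(g_j+\tilde g_j)+\sum_{j\ge j_0}(h_j+\chi_j-\tilde g_j)\in\PLA+A_p .
\]
This proves the theorem.\qed

\begin{qst}
For exactly which moduli of continuity is the corresponding class contained in $\PLA+A$?
\end{qst}

\section{Proof of theorems \ref{t:priv} and \ref{t:cont}}\label{s:lac}

We first deduce theorem \ref{t:priv} from theorem \ref{t:cont}. Two classical results are needed.
\begin{enumerate}
\item If a trigonometric series converges on a set, then its positive and negative halves converge almost everywhere on that set (Plessner; see \cite[\S VIII.23]{B64}).
\item A Hadamard lacunary series which converges on a set of positive measure has square summable coefficients, and then converges almost everywhere to its $L^2$ sum \cite[\S V.6]{Z}.
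\end{enumerate}

Let a series $\sum c(n)z^n$ with spectrum in $\mathbb Z^+\cup(-Q)$ converge on a set of positive measure. By these results, its negative half is a function $h\in L^2$. By Abel's theorem, the holomorphic function $G_0=\sum_{n\ge0}c(n)z^n$ has the sum of the other half as its nontangential limit almost everywhere on the set.

If the series converges to zero, theorem \ref{t:cont} says that $-G_0=h$ is a polynomial in $1/z$ without constant term. Since $G_0$ is holomorphic at the origin, $G_0=h=0$. If the series converges to $1/(2z-1)$, the theorem says that $1/(2z-1)-G_0$ is a polynomial in $1/z$. This is impossible, because of the pole at $\frac12$.\qed

\medskip
We turn to theorem \ref{t:cont}. Put $\sigma_k^2=\sum_{l\ge k}|a_l|^2$. For an analytic polynomial $\phi=\sum\phi_nz^n$, let $H\phi$ be the part of $h\phi$ with negative frequencies. The proof in \cite{DSS} that $h$ has no continuation amounts to showing that the Hankel operator $H$ is injective. We start from the same equations, and obtain a stability estimate whose exponent does not depend on the coefficients $a_k$.

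\begin{lem}\label{l:hankel}
Let $c=1-1/\lambda$ and assume that $\sigma_k>0$ for all $k$. There is $\theta=\theta(\lambda)\in(0,1)$ such that, if $\eps>0$, $\|\phi\|_2\le1$ and $\|H\phi\|_2\le\eps$, then
\[
y_k:=\sum_{n<cq_k}|\phi_n|^2\le4(\eps/\sigma_k)^\theta\qquad\text{for all }k.
\]
\end{lem}

\begin{proof}
Choose an integer $d\ge1$ with $c\lambda^d\ge1$. Choose $\theta_1\in(0,1)$ with
\[
\frac{e^{\theta_1}}{1-\theta_1}\le1+\frac1{8d},
\]
and let $\theta=2^{-d-1}\theta_1$. Denote by $\gamma_n$ the coefficient of $z^{-n}$ in $H\phi$, and put $q_0=0$.

Fix $k$. If $i\ge k$ and $0\le m<cq_k$, then $q_{i-1}<q_i-m\le q_i$, and therefore
\[
a_i\phi_m=\gamma_{q_i-m}-\sum_{l>i}a_l\phi_{q_l-q_i+m}.
\]
Since $|a_l|^2/\sigma_l\le2(\sigma_l-\sigma_{l+1})$, the Cauchy--Schwarz inequality gives
\[
|a_i|^2|\phi_m|^2\le2|\gamma_{q_i-m}|^2+4\sigma_k\sum_{l>i}\sigma_l|\phi_{q_l-q_i+m}|^2 .
\]
Sum over $i$ and $m$. The numbers $q_i-m$ are distinct. So for fixed $l$ the numbers $q_l-q_i+m$, $i<l$, are distinct as well, and they lie in $[cq_l,q_l)\subset[cq_l,cq_{l+d})$. Hence
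\[
\sigma_k^2y_k\le2\eps^2+4\sigma_k\sum_{l>k}\sigma_l(y_{l+d}-y_l).
\]
As $y_l$ is non-decreasing, $\sum_{k<i\le l}(y_{i+d}-y_i)\le d(y_{l+d}-y_k)$. Summation by parts now gives, for every $k$,
\begin{equation}\label{e:growth}
\sigma_k^2y_k\le2\eps^2+4d\sigma_k\sum_{l>k}(\sigma_l-\sigma_{l+1})(y_{l+d}-y_k).
\end{equation}

We shall find a $k$ for which the sum on the right can be absorbed in the left side. Let $s_l=\max(\sigma_l,\eps)$. The sequence $y_ls_l^\theta$ is eventually constant, so it attains its maximum at some index $j$. It suffices to prove that $y_js_j^\theta\le4\eps^\theta$.

For $l\ge j$ put $x_l=1+\log(s_j/s_l)$. This sequence is non-decreasing and eventually constant, and $y_l\le y_je^{\theta x_l}$ by the choice of $j$. Let $k\ge j$ be the last index with $x_{k+1}\ge2x_k$; if there is none, let $k=j$. We claim that
\begin{equation}\label{e:k}
x_{l+d}\le2^dx_l\quad\text{and}\quad x_l\le1+2\log\frac{s_k}{s_l}\quad(l>k),\qquad\Big(\frac\eps{s_k}\Big)^2\le\frac\eps{s_j}.
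\end{equation}
The first inequality holds because there is no doubling after $k$. The other two are clear if $k=j$. Otherwise $x_{k+1}\ge2x_k$. Then $x_l\le2(x_l-x_k)=2\log(s_k/s_l)$ for $l>k$, which gives the second. Also $2x_k\le1+\log(s_j/\eps)$, which gives the third.

We have $y_j\le y_k$ and $s_k/s_l\le\sigma_k/\sigma_l$. So \eqref{e:k} implies, for $l>k$,
\[
y_{l+d}\le y_ke^{\theta x_{l+d}}\le y_k(e\sigma_k/\sigma_l)^{\theta_1}.
\]
Thus the sum in \eqref{e:growth} is at most
\[
y_k\int_0^{\sigma_k}\big((e\sigma_k/s)^{\theta_1}-1\big)\,ds=y_k\sigma_k\Big(\frac{e^{\theta_1}}{1-\theta_1}-1\Big)\le\frac{y_k\sigma_k}{8d},
\]
and we obtain $\sigma_k^2y_k\le4\eps^2$. Together with $y_k\le1$ and \eqref{e:k}, this gives
\[
y_j\le y_k\le4(\eps/s_k)^2\le4\eps/s_j\le4(\eps/s_j)^\theta .\qedhere
\]
\end{proof}

\step1 Now let $G$ and $h$ be as in theorem \ref{t:cont}, and put $r_0=\limsup|a_k|^{1/q_k}\le1$. The main point is that $r_0<1$. Suppose instead that $r_0=1$. Then all $\sigma_k$ are positive, and $\log(1/\sigma_k)=o(q_k)$ along a subsequence.

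Let $E,D,\Omega,v$ be given by lemma \ref{l:dom}. By Fatou's theorem, $v$ has radial limit zero almost everywhere on $E$. So we can fix $z_0\in D$ with $\Omega(z_0)<\theta/6$. For large $k$ in the subsequence put
\[
\eps=\exp\big(-\sqrt{q_k\log(1/\sigma_k)}\big),\qquad\delta=\eps^{\theta/3}.
\]
Then $\eps\to0$, $\sigma_k=\eps^{o(1)}$ and $\log(1/\eps)=o(q_k)$. Constants below do not depend on $k$. If $\|\phi\|_2\le1$ and $\|H\phi\|_2\le\eps$, then lemma \ref{l:hankel} gives, for large $k$,
\[
|\phi(z_0)|\le(1-|z_0|^2)^{-1/2}\big(2(\eps/\sigma_k)^{\theta/2}+|z_0|^{cq_k}\big)\le\delta .
\]
By homogeneity, every analytic polynomial $\phi$ satisfies
\begin{equation}\label{e:eval}
|\phi(z_0)|\le\delta\big(\|\phi\|_2^2+\eps^{-2}\|H\phi\|_2^2\big)^{1/2}.
\end{equation}

\step2 We dualize \eqref{e:eval}. By the Riesz representation theorem there are $u\in L^2$ and $\psi\in zH^2$, with $\|u\|_2\le\delta$ and $\|\psi\|_2\le\delta/\eps$, such that for all $\phi$
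\[
\phi(z_0)=\int_\T\phi u+\int_\T(H\phi)\psi=\int_\T\phi\cdot(u+h\psi).
\]
By Cauchy's formula, $\phi(z_0)$ is also the integral of $\phi$ against $z/(z-z_0)$. Therefore
\[
w=u+h\psi-\frac z{z-z_0}
\]
belongs to $H^1$, and $\|w\|_1\le C/\eps$. Replace $w$ and $\psi$ by Fej\'er means of high order, keeping their names. We get analytic polynomials with
\begin{equation}\label{e:dual}
\Big\|\frac z{z-z_0}+w-h\psi\Big\|_1\le2\delta,\qquad\|w\|_1+\|\psi\|_1\le C/\eps .
\end{equation}

\step3 Consider
\[
\Psi(z)=z+(z-z_0)\big(w(z)-G(z)\psi(z)\big).
\]
It is holomorphic in $D$ and continuous on $\overline D$, and $\Psi(z_0)=z_0\ne0$. Start $B$ at $z_0$ and let $\tau$ be its exit time from $D$. The law of $B_T$ has a bounded density. If $B_\tau\in E$, then $\tau=T$ and $G(B_\tau)=h(B_\tau)$. Also $G$ is bounded on $\overline D$, and $|w|$ and $|\psi|$ are subharmonic. So \eqref{e:dual} gives
\[
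\E\big[|\Psi(B_\tau)|;\,B_\tau\in E\big]\le C\delta,\qquad\E|\Psi(B_\tau)|\le C/\eps .
\]
Let $Y$ equal $|\Psi(B_\tau)|/\delta$ if $B_\tau\in E$, and $\eps|\Psi(B_\tau)|$ otherwise. Then $\E Y\le C$, so $\E\log Y\le C$ by Jensen's inequality. Lemma \ref{l:sub} with $n=1$ now gives
\[
\log|z_0|\le\E\log|\Psi(B_\tau)|\le C+\Big((1-\Omega(z_0))\frac\theta3-\Omega(z_0)\Big)\log\eps .
\]
The coefficient of $\log\eps$ is positive and independent of $k$. Letting $k\to\infty$ gives a contradiction. Hence $r_0<1$.

\step4 The series for $h$ thus defines a holomorphic function in $|z|>r_0$. Take $r>r_0$ in lemma \ref{l:dom}. Since $G-h$ vanishes on $E$, lemma \ref{l:sub} shows that it vanishes wherever $\Omega<1$. This includes a non-empty open set, so $G=h$ throughout the annulus $r_0<|z|<1$.

If $r_0>0$, then by Hadamard's gap theorem every point of the circle $|z|=r_0$ is singular for $h$. But $G$ has only finitely many poles on that circle. So $r_0=0$. Finally, $h=G$ has at most a pole at the origin, and its Laurent series is therefore a finite sum.\qed

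\begin{qst}
Does theorem \ref{t:cont} hold when $Q$ is a finite union of lacunary sets, or more generally a $\Lambda(p)$ set? Our proof of lemma \ref{l:hankel} uses the gap between every two consecutive frequencies, and does not cover these cases.
\end{qst}

\end{document}
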